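\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hq}{\mathbb{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{{\bf Umbilics and Isothermic Spheres}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that an isolated umbilic of an isothermic surface has index at most
one, provided its curvature lines bend at most polynomially fast. An isothermic
sphere with such umbilics therefore has at least two. Using the monodromy in
the spectral parameter, we prove that an embedded one with exactly two is a
M\"obius image of a surface of revolution.
\end{abstract}

\section{Introduction}
The description of isothermic surfaces by curved flats, given by Burstall,
Hertrich-Jeromin, Pedit and Pinkall \cite{BHPP}, starts from conformal
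curvature line coordinates. On a sphere these must break down somewhere. So two
questions precede any global theory: how can they break down, and which
isothermic spheres are there?

For arbitrary surfaces, the first question leads to the conjectures of Loewner
(an isolated umbilic has index at most one) and Carath\'eodory (an ovaloid has
at least two umbilics). Long proofs have been given in the real analytic case
\cite{Ha,I}, and both conjectures have recently turned out to be false in the
smooth case, by examples of Alp\"oge and of Ando and Umehara \cite{AU}. Work on
isothermic surfaces near umbilics, such as that of Fuchs \cite{F}, takes the
quadratic differential to be meromorphic with poles of order at most two. We
shall see that the bound on the order is forced by the Codazzi equations.

For the second question, the model is the theorem of Voss \cite{V} that a real
analytic Weingarten sphere is a surface of revolution. Ellipsoids show that the
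same statement is false for isothermic spheres. Our main result is that it holds
for embedded isothermic spheres with the least possible number of umbilics. The
spheres of Bohle and Peters \cite{BP} show that embeddedness is needed.

The use of monodromy as a function of the spectral parameter follows Hitchin
\cite{Hi}. Embeddedness enters through the flat case of the integral identity
for the Dirac operator which Hijazi and Montiel \cite{HM} applied to mean convex
boundaries. One case remains open: we cannot treat a smooth umbilic near which
the curvature lines bend faster than every power of the distance. This does not
occur for real analytic surfaces, or when the quadratic differential is
meromorphic. We begin with the local study of

\section{Umbilics}
Let $f$ be a smooth immersion into $\R^3$ and $z$ a conformal coordinate, with
fundamental forms $I=e^{2\omega}|dz|^2$ and $II=H\,I+\Re(Q\,dz^2)$. We call $f$
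{\sc isothermic} if near each non-umbilic point there is a holomorphic curvature
line coordinate $w=x+iy$. Put $h=dw/dz$. Replacing $w$ by $iw$ if necessary,
$h^2$ is a positive multiple of $Q$, so the principal curvatures in the $x$- and
$y$-directions satisfy $k_1>k_2$. Then $h$ is unique up to a real factor, and
\begin{equation}
 \chi:=h'/h=i\,\partial_z\arg Q
\end{equation}
is single valued and holomorphic away from the umbilics.

With $\ell:=\log|h|-\omega$, the metric is $e^{-2\ell}(dx^2+dy^2)$ and the
Codazzi equations read
\begin{equation}\label{cod}
 \partial_yk_1=(k_1-k_2)\,\partial_y\ell,\qquad
 \partial_xk_2=-(k_1-k_2)\,\partial_x\ell .
\end{equation}
The geodesic curvatures of the two curvature lines form a vector of length
$e^{-\omega}|\nabla\ell|=e^{-\omega}|\chi|+O(1)$. This suggests the

\medskip\noindent
{\bf Definition:} An isolated umbilic $z=0$ is {\sc tame} if the geodesic
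curvatures of the curvature lines are $O(|z|^{-N})$ for some $N$. Equivalently,
$\chi$ is meromorphic at $0$.\footnote{This holds if $Q$ is a real multiple of a
meromorphic function. It also holds if $|Q|\geq c|z|^N$, and hence, by the
\L ojasiewicz inequality, at every isolated umbilic of a real analytic surface.}

\medskip
Let $0$ be a tame umbilic and $\mu$ the residue of $\chi$ there. The index of
the umbilic is $-\frac1{4\pi}\oint d\arg Q=-\Re\mu$. We fix a closed disc
$|z|\leq r$ containing no other umbilic, and shrink it when convenient.

\medskip\noindent
{\bf Lemma 1:} {\em There is no point $z_0\neq0$ from which issue half an
$x$-line and half a $y$-line, both staying in the disc, along both of which
$\ell$ increases monotonically to $\infty$.}

\medskip
Indeed, by (\ref{cod}), $k_1$ increases along the $y$-line. It is bounded, so
$\int(k_1-k_2)\,d\ell<\infty$. Hence the line accumulates at the umbilic, and
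$k_1$ increases to $k_1(0)$. In the same way $k_2$ decreases to
$k_2(0)=k_1(0)$ along the $x$-line. This gives $k_1(z_0)\leq k_2(z_0)$, a
contradiction.

\medskip
For a unit complex number $e$, call a solution of $\dot z=e/h$, with $h$
continued along it, an $e$-{\em ray}. For $e=\pm1,\pm i$ the rays are curvature
lines. With $Z:=h/\chi$ we have, along a ray,
\begin{equation}\label{ray}
 \dot Z=e\,\bigl(1+(1/\chi)'\bigr),\qquad
 (\log z)^{\displaystyle\cdot}=\frac{e}{z\chi Z},\qquad
 \dot\ell=\Re\frac eZ+O\Bigl(\frac1{|\chi Z|}\Bigr).
\end{equation}

Suppose that $\chi$ has a pole of order at least two, or a simple pole with
$\Re\mu\leq-1$ and $\mu\neq-1$. Then $1+(1/\chi)'$ tends to $c=1$ or
$c=1+1/\mu$ respectively, and $\Re c>0$. Choose $0<\delta<\pi/8$ so that $c$ is
interior to the convex sector $\Sigma=\{|\arg|\leq\frac\pi2-\delta\}$.

For small $r$, consider a ray with $Z/e\in\Sigma$ at its starting point, where
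$Z=Z_0$. As long as it stays in the disc, (\ref{ray}) shows that $Z/e$ stays in
$\Sigma$ and that, at time $\tau$,
\begin{equation}\label{est}
 |Z_0|\sin\delta\leq|Z|\leq|Z_0|+C\tau,\qquad
 \dot\ell\geq\frac{\sin\delta}{2|Z|}.
\end{equation}
So it does not reach $0$ in finite time, and if it never leaves the disc, $\ell$
increases to $\infty$. If $\arg Z_0$ is within $\delta$ of an odd multiple of
$\pi/4$, this applies to one $e\in\{\pm1\}$ and one $e\in\{\pm i\}$. To
contradict Lemma 1 we need such a starting point whose rays stay in the disc.

If the pole is simple, then $\log Z=(1+\mu)\log z+O(1)$. Thus $\arg Z$ is
unbounded on the universal cover of every punctured disc, and there are suitable
starting points $z_0$ arbitrarily close to $0$. Along their rays $\arg Z$
changes by less than $\pi$, and $\log|Z|$ drops by a bounded amount at most.
Since $\Re(1+\mu)\leq0$, we get $|z|\leq C|z_0|$, as required.

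If the pole has higher order, the function $\log|h|+(\Im\mu)\arg z$ is single
valued and unbounded above near $0$. Since $z\chi\to\infty$, (\ref{ray}) shows
that it increases along the rays under consideration. Start where it exceeds its
maximum on $|z|=r$; then no such ray leaves the disc. First follow the ray for
which $\arg e$ is the odd multiple of $\pi/4$ nearest to $\arg Z$. As $c=1$, we
eventually have $|\arg(Z/e)|\leq\delta$, and this gives the required point.

Finally, let the pole be simple with $\mu=-1$, so that $zh$ is holomorphic at
$0$ with a value $A\neq0$. If $A$ is neither real nor imaginary, there are
$e\in\{\pm1\}$ and $e\in\{\pm i\}$ with $\Re(e/A)<0$. Near $0$, the function
$\log|z|$ decreases and $\ell$ increases along both rays at a rate close to
$|\Re(e/A)|$. This again contradicts Lemma 1. We have proved

\medskip\noindent
{\bf Theorem 1:} {\em At a tame umbilic of an isothermic surface, $\chi$ has at
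most a simple pole. Its residue satisfies $\Re\mu>-1$ or $\mu=-1$, and in the
second case $(zh)^2$ has a non-zero real value at $0$. In particular, the index
of the umbilic is at most one.}

\medskip
On an immersed sphere with finitely many umbilics the indices add up to two. If
all are tame, there are therefore at least two. Suppose there are exactly two,
and place them at $z=0,\infty$. Both have $\mu=-1$, so $zh$ is holomorphic on the
whole sphere. It is thus a real or imaginary constant, and
\begin{equation}\label{cyl}
 s+i\theta=\log z\quad\mbox{is a curvature line coordinate on }\C\setminus\{0\}.
\end{equation}
From now on $f:\C\cup\{\infty\}\to\R^3$ is any smooth conformal immersion
satisfying (\ref{cyl}), with no further assumption on its umbilics. We study it
by means of

\section{The Spectral Parameter}
Identify $\R^3$ with the imaginary quaternions. The Christoffel form
$df^*=f_s^{-1}ds-f_\theta^{-1}d\theta$ is closed, and
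$df\wedge df^*=df^*\wedge df=0$. Hence the system
\begin{equation}\label{sys}
 da=-df\,b,\qquad db=-t\,df^*a
\end{equation}
for $\psi=(a,b)\in\Hq^2$ is integrable on the $(s,\theta)$-plane for every $t$.
It is the quaternionic form of the loop of curved flats in \cite{BHPP}, with $t$
proportional to the square of their parameter (cf.\ \cite{HP}). A M\"obius
transformation of $f$ changes it by a single valued gauge independent of
$t$.\footnote{This is clear for similarities. For $f\mapsto f^{-1}$ the gauge is
$(a,b)\mapsto(f^{-1}a,\,-a-fb)$.}

For real $t$, the solutions form a right $\Hq$-vector space, on which
$\bar ab'+\bar ba'$ is a constant Hermitian form. For complex $t$ we pass to
$\Hq^2\otimes_\R\C$ and write $\iota$ for the new, central, imaginary unit. The
{\em monodromy} $M=M(t)$ is defined by
$(M\psi)(s,\theta)=\psi(s,\theta+2\pi)$. Expressed in terms of the values of
solutions at any one point, it is entire in $t$. We write
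\begin{equation}
 \nu^2=t+\tfrac14 .
\end{equation}

To compute $M$, apply a similarity so that $f=f(0)+zj+O(|z|^2)$, where
$z\in\R+\R i$. Then $df^*=-jz^{-2}dz+O(|z|^{-1}|dz|)$. For real $\nu>0$ put
\[
 Y_\pm:=-z^{1/2}jb+(\pm\nu-\tfrac12)\,z^{-1/2}a .
\]
With $w=s+i\theta$, the system (\ref{sys}) becomes
\begin{equation}\label{Y}
 dY_\pm=\pm\nu\,dw\,Y_\pm+O(e^s)\,|Y|\,|dw|\qquad(s\to-\infty).
\end{equation}
Levinson's theorem\footnote{If $A$ is a constant real diagonalizable matrix and
$E$ is integrable near $-\infty$, then $y'=(A+E)y$ has a basis of solutions
$e^{\lambda s}(v+o(1))$, where $v$ runs through an eigenbasis of $A$ and
$\lambda$ is the corresponding eigenvalue \cite[Ch.~3]{CL}.} and (\ref{Y}) give
the following.
\begin{itemize}
\item The limit $c_-(\psi)=\lim_{s\to-\infty}e^{\nu w}Y_-$ exists for every
solution and is independent of $\theta$. Its kernel $D_0$ is a quaternionic
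line.
\item On $D_0$ we have $Y=O(e^{\nu s})$, and
$c_+(\psi)=\lim_{s\to-\infty}e^{-\nu w}Y_+$ is an isomorphism $D_0\to\Hq$.
\item If $\nu<\frac12$, then $c_+$ is defined on all solutions, because the
error $O(e^{(1-2\nu)s})$ is integrable. In this case $(c_+,c_-)$ is an
isomorphism.
\end{itemize}
Since $z^{1/2}$ changes sign around the origin,
\begin{equation}\label{cpm}
 c_\pm(M\psi)=-e^{\pm2\pi i\nu}c_\pm(\psi)
\end{equation}
wherever these limits are defined. For $0<\nu<\frac12$ this yields
\begin{equation}\label{quad}
 M+M^{-1}=-2\cos2\pi\nu ,
\end{equation}
and by analyticity (\ref{quad}) holds for all $t\in\C$.

Now let $\nu=m/2$, with $m$ a positive integer, and put
$\epsilon=(-1)^{m+1}$. By (\ref{cpm}), $M$ acts as $\epsilon$ on $D_0$ and on
the quotient by $D_0$. So $M-\epsilon$ maps into $D_0$. By the same argument it
maps into the corresponding line $D_\infty$ at $z=\infty$.

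\medskip\noindent
{\bf Definition:} The integer $m$ is a {\sc resonance} of $f$ if
$M\neq\epsilon$ at $\nu=m/2$.

\medskip
Resonances are M\"obius invariant. At $t=0$ the solutions are given by the
constant vectors $(a+fb,b)$, so $M=1$ there and $m=1$ is not a resonance. For a
resonance $m$, any non-zero element of the image of $M-\epsilon$ lies in
$D_0\cap D_\infty$.\footnote{This solution is null for the Hermitian form, since
$2(M-\epsilon)=M-M^{-1}$ is skew and has square zero. So $f+ab^{-1}$ is a
partner of $f$, in the sense of \cite{BHPP}, which closes up around the
cylinder.} Its component $b$ is not identically zero, because $t\neq0$. As
$\nu\geq1$, we obtain

\medskip\noindent
{\bf Lemma 2:} {\em For each resonance $m$ there is a non-zero solution
$(a,b)\in D_0$ at $\nu=m/2$ with $b\not\equiv0$,
\begin{equation}\label{dirac}
 df\wedge db=0,\qquad b(s,\theta+2\pi)=(-1)^{m+1}b(s,\theta),
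\end{equation}
and such that $|b|=O(\varrho^{1/2})$ and $|db|=O(\varrho^{-1/2})$ near
$z=0,\infty$, where $\varrho$ is the distance to these points.}

\medskip
We shall see that the only obstructions to rotational symmetry are the

\section{Resonances}
Consider the endomorphisms of the solution space
\begin{equation}
 P:=-\frac{\nu\,(M-M^{-1})}{2\sin2\pi\nu},\qquad
 G_\alpha:=\cos\alpha\nu+\frac{\sin\alpha\nu}{\nu}\,P .
\end{equation}
By (\ref{quad}), $P^2=-\nu^2$, so $G_\alpha=\exp(\alpha P)$. As a function of
$t$, $P$ is meromorphic, with simple poles at the resonances and no others.
Fix $\alpha\in[0,2\pi]$ such that
\begin{equation}\label{adm}
 \alpha m\in2\pi\Z\quad\mbox{for every resonance }m.
\end{equation}
Then $G_\alpha$ is entire in $t$. So is the matrix $R=R(s,\theta;t)$ defined by
\begin{equation}\label{R}
 (G_\alpha\psi)(s,\theta)=R\,\psi(s,\theta+\alpha)
 \quad\mbox{for all solutions }\psi.
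\end{equation}

We estimate $R$ for fixed $s$ and large $\nu$. In the variables
$U=(a,-f_\theta b/\nu)$, the $\theta$-part of (\ref{sys}) is
\begin{equation}\label{wkb}
 U_\theta=(\nu J+E)U,\qquad
 J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
 E=\begin{pmatrix}0&0\\ \frac1{4\nu}&f_{\theta\theta}f_\theta^{-1}\end{pmatrix}.
\end{equation}
Here $E$ is periodic, and bounded uniformly for $|\nu|\geq1$. Let $V_\pm$ be the
$\pm\iota$-eigenspaces of $J$.

Suppose first that $|\Im\nu|\geq C_0$, with $C_0$ large. By the roughness of
exponential dichotomies,\footnote{Let $A$ be a constant normal matrix whose
eigenvalues have real parts $\pm\gamma$, and let $\sup\|E\|/\gamma$ be small.
Then $y'=(A+E)y$ has a unique exponential dichotomy on $\R$, and its projections
are uniformly close to those of $A$ \cite{Co}. Uniqueness makes them periodic
when $E$ is.} (\ref{wkb}) has complementary periodic invariant subbundles
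$W_\pm$, which are graphs of slope at most $\frac12$ over $V_\pm$. On $W_\pm$,
the $V_\pm$-component $y$ of a solution satisfies
$y_\theta=(\pm\iota\nu+O(1))y$. Thus transport through an angle
$\alpha\leq2\pi$ on $W_\pm$ is $e^{\pm\iota\nu\alpha}$ times a map which is
bounded together with its inverse.

By (\ref{quad}), $M$ is diagonalizable with eigenvalues among
$-e^{\pm2\pi\iota\nu}$. Comparing moduli gives $M=-e^{\pm2\pi\iota\nu}$ on
$W_\pm$. Hence $G_\alpha=e^{\pm\iota\nu\alpha}$ on $W_\pm$. The exponentials in
(\ref{R}) cancel, and $R$ is bounded in the variables $U$.

Suppose next that $|\Im\nu|\leq C_0$ and that $|\nu|\in\frac14+\frac12\Z$ is
large. Then transport and $M^{\pm1}$ are bounded by Gronwall's inequality, and
$\sin2\pi\nu$ is bounded away from zero. Again $R$ is bounded.

In the variables $(a,b)$, the block of $R$ taking $b$ to $a$ is therefore
$O(1/|\nu|)$ on a sequence of circles exhausting the $t$-plane. It is entire, so
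it vanishes identically. In particular,
\begin{equation}\label{line}
 \mbox{if $\psi$ has $a=0$ at $(s,\theta+\alpha)$, then $G_\alpha\psi$ has
 $a=0$ at $(s,\theta)$.}
\end{equation}

Now put $t=0$ and identify solutions with the constant vectors $(a+fb,b)$. The
condition $a=0$ at a point says that this vector lies in the line $(f,1)\Hq$
representing the value of $f$ there. For real $t$, $M$ preserves the Hermitian
form, so $P(0)$ is skew. The null lines of the form make up
$\R^3\cup\{\infty\}$. Hence $\exp(\alpha P(0))$ defines a one-parameter group
$g_\alpha$ of M\"obius transformations, and $g_{2\pi}$ is the identity. By
(\ref{line}),
\begin{equation}\label{sym}
 g_\alpha\bigl(f(s,\theta+\alpha)\bigr)=f(s,\theta)
 \quad\mbox{whenever (\ref{adm}) holds.}
\end{equation}
These $g_\alpha$ preserve orientation, fix $f(0)$ and form a compact cyclic or
circle group. They are therefore rotations about a circle.

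Finally, there are only finitely many resonances. On the double cover of the
sphere branched at $0$ and $\infty$, the functions $b$ of Lemma 2 are single
valued and of class $W^{1,2}$. The equation $df\wedge db=0$ has the form
$*db=\pm N\,db$, with $N$ the smooth unit normal. It is elliptic, so its
solution space is finite dimensional. A linear relation $\sum b_m=0$ between
such functions for distinct resonances $t_m$ implies, by differentiating with
(\ref{sys}), that $\sum t_m^{\,l}b_m=0$ for all $l$. So the relation is trivial.
Altogether we have

\medskip\noindent
{\bf Theorem 2:} {\em An immersed sphere satisfying (\ref{cyl}) has finitely
many resonances. If $n$ divides all of them, then $z\mapsto e^{2\pi i/n}z$ is
induced by a rotation of $\R^3\cup\{\infty\}$ about a circle. If there are none,
$f$ is a M\"obius image of a surface of revolution.}

\medskip
It remains to exclude resonances for

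\section{Embedded Spheres}
Let $f$ be an embedding, bounding the bounded domain $\Omega$, and suppose that
it has a resonance. The plan is to extend the function $b$ of Lemma 2 into
space. For even $m$ it is two-valued, so we distinguish two cases.

\medskip\noindent
{\em Some resonance is odd.} We take the corresponding single valued $b$. By a
{\em field} we mean an $\Hq$-valued function on $\R^3$. We let $K$ be the union
of two short normal segments through $f(0)$ and $f(\infty)$.

\medskip\noindent
{\em All resonances are even.} Let $n$ be their greatest common divisor, put
$\alpha=2\pi/n$, and choose a resonance $m$ with $m/n$ odd. The rotation given
by Theorem 2 fixes no points of the embedded surface except $f(0)$ and
$f(\infty)$, and its fixed circle is normal to the surface at both. Send another
point of this circle to infinity. We can then arrange that the axis is
$K=\R i$, that $f=f(0)+zj+O(|z|^2)$, and that
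\[
 f(s,\theta+\alpha)=e^{i\alpha/2}f(s,\theta)\,e^{-i\alpha/2}.
\]
The map $\psi\mapsto e^{-i\alpha/2}\psi(s,\theta+\alpha)$ preserves the
solutions of (\ref{sys}) and the line $D_0$. It multiplies $c_+$ by
$e^{i\nu\alpha}=(-1)^{m/n}=-1$. As $c_+$ is injective on $D_0$,
\begin{equation}\label{eqb}
 b(s,\theta+\alpha)=-e^{i\alpha/2}b(s,\theta).
\end{equation}
In this case a {\em field} is an $\Hq$-valued function on the universal cover of
$\R^3\setminus K$ which satisfies
\begin{equation}\label{eqf}
 \Phi(\xi,\varrho,\vartheta+\alpha)=-e^{i\alpha/2}\Phi(\xi,\varrho,\vartheta)
\end{equation}
in cylindrical coordinates $x=\xi i+\varrho e^{i\vartheta}j$. Fields change sign
around $K$, so real bilinear expressions in them descend to $\R^3$. By
(\ref{eqb}), $b$ is a field along the surface.

\medskip
In both cases, let $\mathcal H$ be the completion, in the norm
$\|\nabla\Phi\|_{L^2}$, of the smooth fields with compact support in
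$\R^3\setminus K$. By the Sobolev inequality, its elements lie in $L^6$. Let
$D=i\partial_1+j\partial_2+ij\partial_3$ be the Dirac operator, and put
\[
 \mathcal N(\Phi,\Psi):=\langle\nabla\Phi,\nabla\Psi\rangle
                       -\langle D\Phi,D\Psi\rangle .
\]
Expanding the products gives
\begin{equation}\label{null}
 \mathcal N(\Phi,\Psi)\,{\rm vol}=-\,d\,\Re\bigl(\bar\Phi\,dx\wedge d\Psi\bigr).
\end{equation}
Hence $\int_{\R^3}\mathcal N=0$ on $\mathcal H$, and $D:\mathcal H\to L^2$ is an
isometry into the square integrable fields.

\medskip\noindent
{\bf Lemma 3:} {\em $D:\mathcal H\to L^2$ is onto.}

\medskip
In the odd case $K$ has zero capacity, so $\mathcal H$ is the usual homogeneous
Sobolev space, and the Fourier transform proves the claim.

In the even case the range is closed, and a field $\Psi\in L^2$ orthogonal to it
satisfies $D\Psi=0$ off $K$. In particular, $\Psi$ is harmonic there. By
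(\ref{eqf}), it has an expansion
\[
 \Psi=\sum_\sigma e^{i\sigma\vartheta}\Psi_\sigma(\xi,\varrho),\qquad
 \sigma\in\tfrac{1+n}2+n\Z .
\]
After a Fourier transform in $\xi$, each $\Psi_\sigma$ solves the modified
Bessel equation of order $|\sigma|$ in $\varrho$. This equation has a non-zero
solution in $L^2(\varrho\,d\varrho)$ only if $|\sigma|<1$. That leaves only
$n=2$ and $\sigma=-\frac12$. In
\[
 D\Psi=i\,\partial_\xi\Psi+e^{i\vartheta}j\,\partial_\varrho\Psi
       +\varrho^{-1}ie^{i\vartheta}j\,\partial_\vartheta\Psi,
\]
the first term then has angular mode $-\frac12$ and the other two have mode
$\frac32$. So $\partial_\xi\Psi=0$, and $\Psi=0$ because it is square
integrable. This proves the lemma.

\medskip
Extend $b$ constantly along the normals of the surface, and multiply by a
cut-off function of the distance to the surface. This gives a compactly
supported field $B$, smooth off $K$. Near $K$, Lemma 2 gives
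$|B|=O(\varrho^{1/2})$ and $|\nabla B|=O(\varrho^{-1/2})$, where $\varrho$ is
the distance to $K$. Cutting off near $K$ shows that $B\in\mathcal H$.

By (\ref{null}), Stokes' theorem and $df\wedge db=0$,
\begin{equation}\label{orth}
 \int_\Omega\mathcal N(\Phi,B)=0
\end{equation}
for smooth $\Phi$ supported off $K$. By density this holds for all
$\Phi\in\mathcal H$.

Use Lemma 3 to choose $u\in\mathcal H$ with $Du=DB$ in $\Omega$ and $Du=0$
outside. Then
\begin{align*}
 \int_\Omega|\nabla(B-u)|^2+\int_{\R^3\setminus\Omega}|\nabla u|^2
 &=\int_\Omega\mathcal N(B-u,B-u)+\int_{\R^3\setminus\Omega}\mathcal N(u,u)\\
 &=\int_\Omega\mathcal N(B-2u,B)+\int_{\R^3}\mathcal N(u,u)=0 .
\end{align*}
Outside $\Omega$, the function $|u|$ is constant and in $L^6$, so $u=0$ there.
Thus $b$ is the boundary value of $B-u$, which has constant length in $\Omega$.
Since $b\to0$ at $f(0)$, we find $b\equiv0$, contrary to Lemma 2.

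An embedded sphere therefore has no resonances. Together with Theorems 1 and 2,
this gives our main

\medskip\noindent
{\bf Theorem 3:} {\em A smooth isothermic sphere in $\R^3$ whose umbilics are
all tame has at least two umbilics. If it is embedded and has exactly two, it is
a M\"obius image of a surface of revolution.

The same conclusion holds for every smoothly embedded sphere on which $\log z$
is a curvature line coordinate, whatever its set of umbilics. It also holds for
every real analytic embedded isothermic sphere with exactly two umbilics.}

\medskip
That these statements are sharp is shown by some

\section{Examples}
The poles of a spheroid are umbilics of index $1$. An ellipsoid with three
distinct axes is embedded, real analytic and isothermic, and has four umbilics
of index $\frac12$. So the bound in Theorem 1 is attained, and the number of
umbilics in Theorem 3 cannot be left unrestricted.

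To see the role of embeddedness, solve (\ref{sys}) for the plane $f=zj$. The
system reduces to $a''=ta/z^2$ with $b=ja'$. For $t=2$, that is $m=3$, take
$a=z^2+z^{-1}(1+ij)$. The Darboux transform $\hat f=f+ab^{-1}$ is
\begin{equation}
 \hat f=\Bigl(2z-\frac{3z^4(2\bar z^3-1)}{1+|2z^3-1|^2}\Bigr)j
        +\frac{3|z|^4}{1+|2z^3-1|^2}\,i .
\end{equation}
It satisfies (\ref{cyl}) and is an immersion on $\C$. After an inversion it
extends to a real analytic immersion of the whole sphere. It is one of the
Bryant surfaces with smooth ends studied in \cite{BP}.

A M\"obius group inducing the rotations of the $z$-plane would fix
$\hat f(0)=0$ and $\hat f(\infty)=\infty$, and would preserve the tangent plane
at $0$. It would therefore consist of the rotations about $\R i$. But the
$i$-component of $\hat f$ depends on $\theta$, so there is no such group. By
Theorem 3, this sphere must intersect itself.

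\begin{thebibliography}{99}
\bibitem{AU}
 {\em N.~Ando, M.~Umehara}, A simple construction of smooth counterexamples to
 the Loewner and Carath\'eodory conjectures, arXiv:2610.34036 (2026)
\bibitem{BP}
 {\em C.~Bohle, G.~P.~Peters}, Bryant surfaces with smooth ends,
 Comm. Anal. Geom.~{\bf 17} (2009) 587-619
\bibitem{BHPP}
 {\em F.~Burstall, U.~Hertrich-Jeromin, F.~Pedit, U.~Pinkall}, Curved flats and
 isothermic surfaces, Math. Z.~{\bf 225} (1997) 199-209
\bibitem{CL}
 {\em E.~A.~Coddington, N.~Levinson}, Theory of Ordinary Differential Equations,
 New York (1955)
\bibitem{Co}
 {\em W.~A.~Coppel}, Dichotomies in Stability Theory, Lecture Notes in
 Math.~{\bf 629} (1978)
\bibitem{F}
 {\em A.~Fuchs}, Transformations and singularities of isothermic surfaces,
 Thesis, TU Wien (2018)
\bibitem{Ha}
 {\em H.~Hamburger}, Beweis einer Carath\'eodoryschen Vermutung I,
 Ann. of Math.~{\bf 41} (1940) 63-86; II, III, Acta Math.~{\bf 73} (1941)
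\bibitem{HP}
 {\em U.~Hertrich-Jeromin, F.~Pedit}, Remarks on the Darboux transform of
 isothermic surfaces, Doc. Math.~{\bf 2} (1997) 313-333
\bibitem{HM}
 {\em O.~Hijazi, S.~Montiel}, A holographic principle for the existence of
 parallel spinor fields and an inequality of Shi-Tam type,
 Asian J. Math.~{\bf 18} (2014) 489-506
\bibitem{Hi}
 {\em N.~Hitchin}, Harmonic maps from a 2-torus to the 3-sphere,
 J. Differential Geom.~{\bf 31} (1990) 627-710
\bibitem{I}
 {\em V.~V.~Ivanov}, The analytic Carath\'eodory conjecture,
 Siberian Math. J.~{\bf 43} (2002) 251-322
\bibitem{V}
 {\em K.~Voss}, \"Uber geschlossene Weingartensche Fl\"achen,
 Math. Ann.~{\bf 138} (1959) 42-54
\end{thebibliography}
\end{document}
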